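# A locally connected continuum without convergent sequences: a short proof in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Mill constructed, under the Continuum Hypothesis, a locally connected continuum without nontrivial convergent sequences. We give an elementary construction that needs neither the Continuum Hypothesis nor infinite-dimensional topology. Convexity provides local connectedness, and the bounded convergence theorem rules out convergent sequences.

## 1. Introduction

A *continuum* is a nonempty compact connected Hausdorff space. A convergent sequence is *nontrivial* if its terms are distinct from one another and from its limit. A Hausdorff space has no such sequence exactly when all its convergent sequences are eventually constant. A map is *open monotone* if it is a continuous open surjection with connected fibres. We write $I=[0,1]$ and $\mathfrak c=2^{\aleph_0}$.

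**Previous results.** In connection with [4], Juhász asked whether there is a nondegenerate locally connected continuum without nontrivial convergent sequences. I know of two constructions.

- Van Mill [7] gave an example of weight $\mathfrak c$ under CH, as an inverse limit of Hilbert cubes. His proof uses the theory of $Z$-sets, Chapman's theorem on cell-like maps, Brown's approximation theorem, Kozlowski's theorem on hereditary shape equivalences, and Toruńczyk's characterization of the Hilbert cube.
- Hart and Kunen [5] gave an example under the stronger axiom $\diamondsuit$ which is also one-dimensional and hereditarily separable. Their proof uses Anderson's characterization of the Menger curve and the homeomorphism extension theorem of Mayer, Oversteegen and Tymchatyn.

The later paper of Juhász and van Mill [6] still relies on the CH example, and I know of no earlier example in ZFC.

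**What is new.** We prove the following.

**Theorem (ZFC).** *For every locally connected continuum $X$ there are a locally connected continuum $Y$ without nontrivial convergent sequences and an open monotone map $Y\to X$. If $X$ has weight at most $\mathfrak c$, then $Y$ can be chosen of weight at most $\mathfrak c$.*

Taking $X=I$ gives van Mill's theorem without the hypothesis CH. We do not claim the additional properties of the Hart–Kunen space.

The scheme of destroying convergent sequences along an inverse system of length $\omega_1$ comes from Fedorchuk [3] and van Douwen and Fleissner [1]. The use of monotone bonding maps to retain local connectedness is as in [7]. The new ingredient is the successor step. In [5] and [7], each stage is metrizable and must be recognized as a Menger curve or a Hilbert cube. Here one explicit formula destroys all nontrivial convergent sequences of the current stage at once. Thus there is no space to recognize and no list of sequences to maintain.

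## 2. Standard facts

We use the theorems of Tychonoff and Tietze and two other textbook facts.

**(A)** If a uniformly bounded sequence of continuous functions $k_n\colon I\to\mathbb R$ converges pointwise, then the integrals $\int_0^1k_n$ converge. This is the bounded convergence theorem.

**(B)** The limit of an inverse system of continua is a continuum, and in particular is nonempty [2, Theorem 3.2.13 and §6.1].

The next lemma is also standard.

**Lemma 1.** *If $q\colon Y\to Z$ is open monotone and $D\subseteq Z$ is connected, then $q^{-1}(D)$ is connected. Consequently, a composition of open monotone maps is open monotone.*

*Proof.* The restriction $q^{-1}(D)\to D$ is open, since $q(G\cap q^{-1}(D))=q(G)\cap D$ for every $G\subseteq Y$. Suppose $q^{-1}(D)$ is partitioned into two nonempty relatively open sets. Each is a union of fibres, because the fibres are connected. Their images therefore partition $D$ into two nonempty relatively open sets, a contradiction. ∎

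## 3. A family of convex sets

Let $K=[-1,1]^I$ be the set of all functions $I\to[-1,1]$, with the topology of pointwise convergence. It is compact and convex, and it has a base of convex open sets. Convex subsets of $K$ and of its powers are connected.

On the continuous functions in $K$, the integral respects limits of sequences, although the values of a function at finitely many points say almost nothing about its integral. The construction exploits this classical contrast.

Let $\operatorname{Lip}(k)$ denote the least Lipschitz constant of $k$. Put $F(0)=K$, and for $0<t\le1$ put
$$
F(t)=\Big\{k\in K:\ \operatorname{Lip}(k)\le\frac1t\ \text{ and }\ \Big|\int_0^1k-\cos\frac{\pi}{t}\Big|\le\frac12\Big\}.\tag{1}
$$
Each $F(t)$ is convex. It is also nonempty, since for $t>0$ it contains the constant function $\cos(\pi/t)$.

**Lemma 2.**

(a) *If $k_n\in F(1/n)$ for all $n\ge1$, then $(k_n)$ does not converge in $K$.*

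(b) *The set $E=\{(t,k):k\in F(t)\}$ is closed in $I\times K$.*

(c) *For every open $V\subseteq K$, the set $O(V)=\{t\in I:F(t)\cap V\ne\emptyset\}$ is open in $I$.*

*Proof.* (a) We have $\int_0^1k_n\ge\frac12$ for even $n$ and $\int_0^1k_n\le-\frac12$ for odd $n$. Apply (A).

(b) Let a net $(t_i,k_i)$ in $E$ converge to $(t,k)$. If $t=0$, there is nothing to prove. If $t>0$, then eventually $\operatorname{Lip}(k_i)\le2/t$. For functions on $I$ with a common Lipschitz constant, pointwise convergence of a net implies uniform convergence, as one sees by comparing values on a fine finite grid. So both inequalities in (1) pass to the limit.

(c) Let $s\in O(V)$ and choose $k\in F(s)\cap V$.

Suppose $s>0$. For small $\varepsilon>0$, the function $k'=(1-\varepsilon)k+\varepsilon\cos(\pi/s)$ lies in $V$ and satisfies both inequalities in (1) strictly at $t=s$. Hence $k'\in F(t)$ for all $t$ near $s$.

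Suppose $s=0$. Choose a finite set $S\subseteq I$ such that $V$ contains every member of $K$ that agrees with $k$ on $S$. Choose continuous piecewise linear functions $k_+,k_-\in K$ that agree with $k$ on $S$ and are equal to $+1$ and $-1$, respectively, outside a set of measure at most $\frac14$. Then
$$
\int_0^1k_+\ge\frac12,\qquad \int_0^1k_-\le-\frac12 .
$$
All convex combinations of $k_+$ and $k_-$ lie in $V$, and they have a common Lipschitz constant $L\ge1$. Given $0<t\le1/L$, one of these combinations has integral $\frac12\cos(\pi/t)$, and so belongs to $F(t)$. Thus $[0,1/L]\subseteq O(V)$. ∎

## 4. Destroying all sequences at once

Let $X$ be a locally connected continuum, and let $C$ be the set of all continuous maps $X\to I$. Define
$$
X^+=\Big\{\big(x,(k_f)_{f\in C}\big)\in X\times K^C:\ k_f\in F(f(x))\text{ for all }f\in C\Big\},
$$
and let $p\colon X^+\to X$ be the projection.

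**Lemma 3.** *The space $X^+$ is a locally connected continuum, and $p$ is open monotone. No convergent sequence in $X^+$ is mapped by $p$ to a nontrivial convergent sequence in $X$.*

*Proof.* By Lemma 2(b), $X^+$ is closed in $X\times K^C$, so it is compact Hausdorff. It has a base of sets
$$
W=X^+\cap\Big(U\times\prod_{f\in C}V_f\Big),
$$
where $U\subseteq X$ is open, each $V_f\subseteq K$ is open and convex, and $V_f=K$ for all but finitely many $f$. For $x\in U$ we have
$$
W\cap p^{-1}(x)=\{x\}\times\prod_{f\in C}\big(F(f(x))\cap V_f\big).\tag{2}
$$
It follows that
$$
p(W)=U\cap\bigcap_{f\in C}f^{-1}\big(O(V_f)\big).
$$
Since $O(K)=I$, only finitely many terms of this intersection differ from $X$. So $p(W)$ is open by Lemma 2(c), and $p$ is an open map. The product in (2) is convex, hence connected. Therefore
$$
p|_W\colon W\to p(W)\ \text{ is open monotone for every basic set }W.\tag{3}
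$$

Taking $U=X$ and all $V_f=K$ gives $W=X^+$ and $p(W)=X$. So $p$ is open monotone, and $X^+$ is connected by Lemma 1.

Now let $w$ be a point of an arbitrary basic set $W$. Choose a connected open set $D\subseteq X$ with $p(w)\in D\subseteq p(W)$. By (3) and Lemma 1, $W\cap p^{-1}(D)$ is a connected open neighbourhood of $w$ contained in $W$. Thus $X^+$ is locally connected.

Finally, let $x_n\to x$ be a nontrivial convergent sequence in $X$, and let $w_n\in p^{-1}(x_n)$ for $n\ge1$. The assignment $x_n\mapsto1/n$, $x\mapsto0$ is continuous on the closed set $\{x,x_1,x_2,\dots\}$. By Tietze's theorem it extends to some $f\in C$. The $f$-th coordinate of $w_n$ lies in $F(1/n)$. By Lemma 2(a) these coordinates do not converge, so $(w_n)$ does not converge. ∎

## 5. Proof of the theorem

Define an inverse system of spaces $X_\alpha$ and maps $p^\beta_\alpha\colon X_\beta\to X_\alpha$, for $\alpha\le\beta\le\omega_1$, by
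$$
X_0=X,\qquad X_{\alpha+1}=(X_\alpha)^+,\qquad X_\lambda=\varprojlim_{\alpha<\lambda}X_\alpha\quad(\lambda\text{ a limit ordinal}).
$$
The maps are the natural projections and their compositions. Put $Y=X_{\omega_1}$.

**Every $X_\beta$ is a locally connected continuum, and every $p^\beta_\alpha$ is open monotone.** We use induction on $\beta$. Lemmas 1 and 3 give the successor step.

Let $\lambda$ be a limit ordinal. By (B), $X_\lambda$ is a continuum. For $\alpha<\lambda$ and $x\in X_\alpha$, the fibre $(p^\lambda_\alpha)^{-1}(x)$ is the inverse limit of the continua $(p^\beta_\alpha)^{-1}(x)$, $\alpha\le\beta<\lambda$. By (B) again, $p^\lambda_\alpha$ is onto and has connected fibres.

For fixed $\alpha<\lambda$, the sets $(p^\lambda_\beta)^{-1}(D)$, with $\alpha\le\beta<\lambda$ and $D\subseteq X_\beta$ open and connected, form a base of $X_\lambda$. Since $p^\lambda_\beta$ is onto, $p^\lambda_\alpha$ maps such a set onto the open set $p^\beta_\alpha(D)$. So every $p^\lambda_\alpha$ is open monotone. By Lemma 1 the sets in this base are connected, so $X_\lambda$ is locally connected.

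**The space $Y$ has no nontrivial convergent sequence.** Suppose $y_n\to y$ is one. Any two distinct points of $Y$ have distinct images in $X_\alpha$ for all sufficiently large $\alpha<\omega_1$. Hence there is $\alpha<\omega_1$ such that $p^{\omega_1}_\alpha$ is injective on the countable set $\{y,y_1,y_2,\dots\}$. Then $\big(p^{\omega_1}_{\alpha+1}(y_n)\big)$ is a convergent sequence in $(X_\alpha)^+$ whose image in $X_\alpha$ is a nontrivial convergent sequence. This contradicts Lemma 3.

**The weight.** On a compact Hausdorff space of weight at most $\mathfrak c$, the continuous real functions have a uniformly dense subset of size at most $\mathfrak c$, by the Stone–Weierstrass theorem. So there are at most $\mathfrak c^{\aleph_0}=\mathfrak c$ of them. Since $K$ has weight $\mathfrak c$, successor steps preserve the property of having weight at most $\mathfrak c$. Limit steps preserve it too, since $X_\lambda\subseteq\prod_{\alpha<\lambda}X_\alpha$ and $|\lambda|\le\aleph_1\le\mathfrak c$. ∎

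## References

1. E. K. van Douwen and W. G. Fleissner, *Definable forcing axiom: an alternative to Martin's axiom*, Topology Appl. 35 (1990), 277–289.
2. R. Engelking, *General Topology*, 2nd ed., Heldermann, Berlin, 1989.
3. V. V. Fedorchuk, *A compact space having the cardinality of the continuum with no convergent sequences*, Math. Proc. Cambridge Philos. Soc. 81 (1977), 177–181.
4. J. Gerlits, I. Juhász, L. Soukup and Z. Szentmiklóssy, *Characterizing continuity by preserving compactness and connectedness*, Proceedings of the Ninth Prague Topological Symposium (2001), Topology Atlas, Toronto, 2002, 93–118; arXiv:math/0204125.
5. J. E. Hart and K. Kunen, *One dimensional locally connected S-spaces*, Topology Appl. 156 (2009); arXiv:0710.1085.
6. I. Juhász and J. van Mill, *On maps preserving connectedness and/or compactness*, arXiv:1801.06212 (2018).
7. J. van Mill, *A locally connected continuum without convergent sequences*, Topology Appl. 126 (2002), 273–280; arXiv:math/0204145.
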